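\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}

\begin{document}

\title{A scheme for generating two-dimensional cluster states of atomic ensembles with a near-minimal number of return passages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu \emph{et al.} [arXiv:0812.4726] showed that a control atom flying once through a row of cavities leaves the atomic ensembles inside them in a linear cluster state. Two-dimensional states require return passages through the cavities. Here we determine asymptotically how many. A register of $m\ge2$ control atoms generates the square-lattice cluster state of $K$ ensembles deterministically, without measurement, with at most $K/(2m-1)$ return passages. No scheme with an $m$-qubit register and one qubit per ensemble can use fewer than $K/(2m+2)-O(\sqrt K)$. If each ensemble can store $m$ qubits, the minimum falls to $K/m^2$ for large $m$, again with the sharp constant. The lower bounds allow arbitrary interactions, measurements and postselection, and they are stable under local noise. They rest on a sharp isoperimetric inequality for the entanglement of the cluster state.
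\end{abstract}

\maketitle

Multipartite entanglement underlies much of quantum information processing. The cluster states \cite{BR} have a special place in it, because single-qubit measurements on a two-dimensional cluster state suffice for any quantum computation \cite{RB}. Atomic ensembles are attractive carriers of such states: their coupling to light is collectively enhanced \cite{DLCZ}, and one ensemble can store several qubits \cite{Tordrup}. An economical way to entangle many carriers is to let a small control system meet them one after another \cite{Schon}. If each carrier is met once, one control qubit generates a linear cluster \cite{Lindner}, but an $L\times L$ cluster needs of order $L$ control qubits \cite{Russo,Li}. One control qubit is enough in two dimensions if it meets every carrier a second time \cite{Pichler}. This idea has been realized with microwave photons \cite{Ferreira} and extended to three dimensions and to several emitters \cite{Wan,Kim}. Related costs have also been studied, among them the number of bus operations \cite{Horsman} and of two-qubit gates \cite{Kumabe}. The minimum number of fusions needed by a single emitter has been tabulated for small graphs and bounded for larger ones \cite{Lobl}. For $K=L^2$ carriers and $m$ control qubits, applying the schemes of Refs.~\cite{Russo,Pichler} to strips of $m$ lattice rows gives about $K/m$ repeated meetings. To our knowledge, the optimal trade-off between $m$ and the number of repeated meetings has not been determined.

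Zheng \cite{Zheng} showed that a control atom and an atomic sample in a detuned cavity exchange excitations as in the Jaynes-Cummings model. Yu, Mei, Zhang and Zhu \cite{Yu} used this dynamics to generate linear cluster states of ensembles. They reached two dimensions by sending further atoms through cavities already used, each junction succeeding with probability $1/2$ and costing one qubit. In this paper we give a deterministic two-dimensional scheme based on the same dynamics. It asymptotically halves the figure $K/m$, and the storage capacity of the ensembles reduces it further to $K/m^2$. We prove that both values are asymptotically optimal.

The setting is as follows. There is one ensemble for each site of an $L\times L$ square, and the target is
\begin{equation}
\ket{C}=2^{-K/2}\sum_{z\in\{0,1\}^K}(-1)^{\sum_{\langle pp'\rangle}z_pz_{p'}}\ket{z},
\end{equation}
where $\langle pp'\rangle$ runs over neighboring sites. The control register and the ensembles start in a product state. In a \emph{passage} the register meets one ensemble, and the two may undergo any quantum operation, including measurement. Between passages the register holds at most $m$ qubits and each ensemble at most $q$ qubits, where $q=\infty$ is allowed. Classical communication is free, as are operations on the register alone or on one ensemble alone. The route may depend on earlier outcomes, and spare ensembles may be used. Each of the $K$ ensembles needs one passage, so a run with $T$ passages has $R=T-K$ additional ones, which we call return passages.

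Let $R_{\min}$ be the least number of return passages that generates $\ket C$ deterministically. For $m\ge2$ we shall prove
\begin{align}
\frac{K}{2m+2}-2L-m-2&\le R_{\min}\le\frac{K}{2m-1} &&(q=1),\label{r1}\\
\frac{K}{(m+1)^2+3}-2L-1&\le R_{\min}\le\frac{K}{(m-1)^2}+O(L) &&(q\ge m-1).\label{r2}
\end{align}
The lower bounds also hold for $m=1$, and for every successful run of a probabilistic scheme. For intermediate $q$ we find $R_{\min}\simeq K/[q(2m-q)]$, to an accuracy stated below.

We begin with the gates available in one passage. A control atom has levels $\ket f,\ket g,\ket e$, and an ensemble consists of $N$ atoms with collective operators $J^\pm=\sum_jS_j^\pm$. The cavity is empty and couples to the $g\leftrightarrow e$ transition with strength $g_0$ and detuning $\delta_c\gg g_0\sqrt N$. A classical field gives the control atom a Stark shift $\lambda_L$. With $\lambda_c=g_0^2/\delta_c$, the effective Hamiltonian is \cite{Zheng,Yu}
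\begin{equation}
H_e=\lambda_L(\ket e\bra e-\ket g\bra g)+\lambda_c\left(\ket e\bra e+J^+J^-+S_c^+J^-+S_c^-J^+\right).\label{H}
\end{equation}
The qubit states of the ensemble are $\ket0=\ket{g\cdots g}$ and $\ket1=J^+\ket0/\sqrt N$. The five states $\ket{f0},\ket{f1},\ket{g0},\ket{g1},\ket{e0}$ span an invariant subspace for every $N$, so no bosonic approximation is needed. Set $2\lambda_L=(N-1)\lambda_c$. Evolution for the time $\tau=\pi/(2\sqrt N\lambda_c)$ is then an exchange pulse $E$, which interchanges $\ket{g1}$ and $\ket{e0}$ and fixes the other three states, up to known phases. We work in the frame in which idle ensembles do not evolve, and we allow fast classical pulses on the control atom between exchange pulses.

We need four gates between a control atom $c$, written first, and an ensemble:
\begin{equation}
\begin{aligned}
\text{copy:}\quad&\ket{z,0}\to\ket{z,z},&\qquad\text{move:}\quad&\ket{z,0}\to\ket{0,z},\\
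\text{read:}\quad&\ket{0,z}\to\ket{z,z},&\text{trade:}\quad&\ket{z,z'}\to(-1)^{zz'}\ket{z',z}.
\end{aligned}
\end{equation}
Copy is one exchange pulse with the atomic qubit stored in $(f,e)$, as in Ref.~\cite{Yu}. Move is one pulse with the qubit stored in $(g,e)$. Read is the sequence $(g0,g1)\to(g0,e0)\to(f0,e0)\to(f0,g1)$, which contains two exchange pulses. For trade we store the qubit in $(f,g)$ and use the classical pulse $\Pi:f\to g\to e\to f$:
\begin{equation}
\begin{pmatrix}f0\\f1\\g0\\g1\end{pmatrix}
\xrightarrow{E}\begin{pmatrix}f0\\f1\\g0\\e0\end{pmatrix}
\xrightarrow{\Pi}\begin{pmatrix}g0\\g1\\e0\\f0\end{pmatrix}
\xrightarrow{E}\begin{pmatrix}g0\\e0\\g1\\f0\end{pmatrix}
\xrightarrow{\Pi^{-1}}\begin{pmatrix}f0\\g0\\f1\\e0\end{pmatrix}
\xrightarrow{E}\begin{pmatrix}f0\\g0\\f1\\g1\end{pmatrix}.
\end{equation}
The state $\ket{e1}$ is never occupied. In each of the four sequences, every input other than the first is at some stage the only one in its atomic level. Phase pulses on the atom therefore set all relative phases as required, and the gates are exact under $H_e$.

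Next consider any graph whose vertices are written into empty ensembles one at a time, and let $P$ be the set written so far. The \emph{field} $h_p$ of an unwritten vertex $p$ is the sum modulo 2 of the bits $z$ of its written neighbors. The vector $h$ of all fields ranges over a linear space. Its dimension is the cut rank $\rho(P)$, the rank over $\mathbb F_2$ of the adjacency matrix between $P$ and its complement. The register stores $h$ in an injective linear encoding, and any two such encodings are related by controlled-NOT gates. The next vertex $p$ is written by
\begin{equation}
\ket h\longrightarrow\frac1{\sqrt2}\sum_{z=0,1}(-1)^{zh_p}\ket z_p\ket{h'+z\gamma_p},\label{write}
\end{equation}
where $h'$ is $h$ without the entry $h_p$, and $\gamma_p$ is the indicator vector of the unwritten neighbors of $p$. This map is an isometry. Inputs with different $h'$ give orthogonal register states for each $z$, and inputs differing only in $h_p$ give outputs that are orthogonal because of the sign. Each edge contributes its sign once, when its later end is written, and finally $h$ is empty. Thus $m$ control qubits generate the graph state whenever all the cut ranks are at most $m$. This is the sequential construction of Refs.~\cite{Schon,Li}, which for a chain reduces to that of Ref.~\cite{Yu}.

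If $h'$ ranges over a space of dimension at most $m-1$, the map (\ref{write}) takes one exchange pulse. We store $h'$ in $m-1$ atoms and call the remaining atom $c$. If $h_p$ is independent of $h'$, then $c$ holds $h_p$ and we apply a Hadamard gate to it. Otherwise $h_p$ is a linear function of $h'$ and $c$ is in $\ket0$, and we apply a Hadamard gate followed by controlled-$Z$ gates. In both cases the register is left in
\begin{equation}
\frac1{\sqrt2}\sum_z(-1)^{zh_p}\ket z_c\ket{h'}.\label{ready}
\end{equation}
If $\gamma_p$ lies outside the range of $h'$, the pair $(z,h')$ already encodes $h'+z\gamma_p$, and we copy $c$ into the ensemble. Otherwise we add $z\gamma_p$ to $h'$ by controlled-NOT gates and move $c$ into the ensemble.

We now turn to the square lattice with $q=1$. The sweep follows the diagonals of the lattice. We assign to the site $(a,b)$ the \emph{column} $u=a+b$ and the \emph{row} $v=a-b$. Its neighbors are at $(u\pm1,v\pm1)$, and a column has sites only in every second row. Divide the rows into strips of $2m-1$ consecutive rows, and call the top row of each strip a \emph{seam}. Among the $2m-1$ possible offsets, choose one for which the seams contain at most $K/(2m-1)$ sites.

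The strips are processed from the bottom up. Number the rows of the current strip $1,\dots,2m-1$, and give the seam below it the number $0$. Every column then has $m$ places, either in the rows $1,3,\dots,2m-1$ or in the rows $0,2,\dots,2m-2$. We sweep the columns from left to right and keep fields only for sites of the current strip. In a column of the first kind, the sites are written from top to bottom. In a column of the second kind, we first deal with the seam site as described below and then write the other sites. At every stage $h$ is a linear function of one bit for each place of the current column: the value of a site already dealt with, or the field of a site still waiting. Hence $m$ atoms suffice. Moreover, $h'$ depends on at most $m-1$ of these bits, so the one-pulse form of Eq.~(\ref{write}) applies.

Let $x$ be a site of row $0$, and let $y_-$ and $y_+$ be its neighbors in row $1$, in the preceding and following columns. Once the column of $y_-$ is complete, the fields are supported on the at most $m-1$ sites of the strip in the column of $x$. There are three cases.

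(i) Suppose $y_-$ belongs to the square. When the lower strip writes $x$, it deposits $z_x$ in the still empty ensemble of $y_-$. Later, to write $y_-$, which is last in its column, we prepare the state (\ref{ready}). We compute $h'+z\gamma_{y_-}$ in the $m-1$ atoms other than $c$ and apply the trade gate. This leaves $z$ in the ensemble, supplies the sign of the edge $xy_-$, and puts $z_x$ into $c$. The next passage is through the ensemble of $x$. If $y_+$ belongs to the square we copy $c$ there, so that $c$ now holds the field $h_{y_+}=z_x$. Otherwise we move $c$ there.

(ii) Suppose only $y_+$ belongs to the square. Then $z_x$ was written in its own ensemble, and a read gate loads it into the free atom $c$ as the field $h_{y_+}$.

(iii) If neither belongs to the square, $x$ is written in its own ensemble and needs nothing further.

Since $m\ge2$, the site $y_-$ is never itself a seam site, so these assignments do not conflict. Every edge receives its sign once, every bit ends in its own ensemble, and the register ends disentangled. The result is exactly $\ket C$. Each seam site costs at most one return passage, which proves the upper bound in Eq.~(\ref{r1}). No measurement is used, and the total number of exchange pulses is at most $K+3R$.

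Up to now an ensemble has stored one qubit. Suppose it can store $q$ qubits, with $1\le q\le m-1$. One return passage can then serve $q$ seam sites. Take strips of
\begin{equation}
w=2\left(m-\lfloor q/2\rfloor-1\right)\ge2m-q-2
\end{equation}
rows, with an offset for which the seams contain at most $K/w$ sites, and delete the edges between strips. For each seam site $x$ with a neighbor above it, add two auxiliary vertices. The vertex $x'$ belongs to the lower strip and is adjacent only to $x$. The vertex $x''$ belongs to the upper strip and is adjacent to the upper neighbors of $x$.

Let $F$ be the sum of the bits of those neighbors. The auxiliary bits enter the state through the sign $(-1)^{z_xz'+z''F}$. Measure them in the Bell basis with amplitudes $\frac12(-1)^{z'z''+\mu z'+\nu z''}$, where $\mu,\nu\in\{0,1\}$. Summing over $z'$ forces $z''=z_x+\mu$ and leaves the sign $(-1)^{(z_x+\mu)(F+\nu)}$. For every outcome, this fusion \cite{Browne} restores the deleted edges, up to known single-ensemble $Z$ operations.

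Along each seam we cut the columns into intervals of length $2q$, shifting the intervals by $q$ columns from one seam to the next. An interval contains a group of at most $q$ seam sites. Each strip is written column by column with Eq.~(\ref{write}). The auxiliary vertices of a group are written in a single passage, when the sweep crosses the middle of their interval. The lower strip stores the vertices $x'$ in the ensemble of the site that the upper strip will write immediately after the vertices $x''$. When the upper strip arrives there, it writes the $x''$, performs the Bell measurements, and writes that site, all in one passage.

A strip has sites in at least every second column that it spans, so groups whose middles lie inside this span are assigned distinct ensembles. The remaining groups, $O(1)$ per strip, are given spare ensembles.

It remains to check that $m$ control qubits suffice. Let the sweep be in column $u$. Suppose $u$ is at distance $i$ from the nearer end of its interval on the lower seam, where $0\le i<q$. Because of the shift, the corresponding distance on the upper seam is $q-1-i$. Every edge between a written and an unwritten vertex meets one of the following:
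(a) a site of column $u$, of which there are at most $w/2$;
(b) a vertex $x''$ with $x$ in the $i+1$ columns from $u$ to the nearer end of the lower interval;
(c) a vertex $x'$ with $x$ in the $q-1-i$ columns beyond $u$ up to the nearer end of the upper interval.
Seam sites occupy every second column, so (b) and (c) contribute at most $\lfloor q/2\rfloor+1$ vertices. The cut is thus covered by at most $m$ vertices, and its rank is at most $m$. There are at most $K/(wq)+O(L)$ groups, and each costs one return passage, or two if its ensemble is a spare. Hence
\begin{equation}
R_{\min}\le\frac{K}{q(2m-q-2)}+O(L).\label{upper}
\end{equation}
The choice $q=m-1$ gives the upper bound in Eq.~(\ref{r2}).

Next we show that no scheme can do much better. For any set $S$ of sites, the state $\ket C$ has $2^{\rho(S)}$ equal nonzero Schmidt coefficients between $S$ and its complement \cite{Hein}. Let $\rho_\infty(S)$ be the cut rank of $S$ in the infinite square lattice. The key fact is that every finite set $S$, of any shape, satisfies
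\begin{equation}
8|S|\le[\rho_\infty(S)+2]^2+4.\label{iso}
\end{equation}
Equality holds for the diamond $|a|+|b|\le\ell$ with $\ell\ge1$, which has $2\ell^2+2\ell+1$ sites and only $4\ell$ sites in its outer layer. Diamonds are known to minimize the number of neighboring sites \cite{WangWang}. A rank can be much smaller than the number of nonzero columns, however, so a separate argument is needed.

To prove Eq.~(\ref{iso}), let $A$ be the adjacency operator of the infinite lattice over $\mathbb F_2$. It is injective on finitely supported functions: if $(a,b)$ is a point of the support with maximal $a$, then the image equals $1$ at $(a+1,b)$. Split $S$ into its parts $S_0,S_1$ on the two sublattices, of sizes $\alpha\le\beta$. The cut matrix is block diagonal, so $\rho_\infty=\rho_0+\rho_1$. Here $\rho_0$ is the rank of the map that sends a function $\phi$ supported in $S_0$ to the restriction of $A\phi$ to the complement of $S$, and $\rho_1$ is defined likewise.

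If $\phi$ is in the kernel of the first map, then $A\phi$ is supported in $S_1$. Every site has either zero or two neighbors in any given row or column, so $A\phi$ has even weight in every row and every column. Now regard each site of $S_1$ as an edge joining its row to its column. This defines a simple bipartite graph with $\beta$ edges, and $A\phi$ lies in its cycle space. That space has dimension $\beta-t$, where $t$ is the number of edges of a spanning forest. Gluing the components together at single vertices gives a connected simple bipartite graph on $t+1$ vertices, so $\beta\le(t+1)^2/4$. The kernel therefore has dimension at most $\beta-2\sqrt\beta+1$. The same reasoning applies with the sublattices exchanged, and we obtain
\begin{equation}
\rho_0\ge\alpha-\beta+2\sqrt\beta-1,\qquad\rho_1\ge\beta-\alpha+2\sqrt\alpha-1.\label{two}
\end{equation}

If $\alpha=0$, injectivity gives $\rho_\infty=|S|$, and Eq.~(\ref{iso}) is immediate. If $\sqrt\beta\le\sqrt\alpha+1$, adding the two inequalities gives
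\begin{equation}
(\rho_\infty+2)^2\ge4(\sqrt\alpha+\sqrt\beta)^2=8|S|-4(\sqrt\beta-\sqrt\alpha)^2\ge8|S|-4.
\end{equation}
In the remaining case $\alpha\ge1$ and $\theta=\beta-(\sqrt\alpha+1)^2>0$. The second inequality of Eq.~(\ref{two}) gives $\rho_\infty\ge4\sqrt\alpha+\theta$, so
\begin{equation}
(\rho_\infty+2)^2\ge(4\sqrt\alpha+2)^2+8\theta=8|S|-4.
\end{equation}
This proves Eq.~(\ref{iso}).

Now take any scheme and any successful run of it. We cut the run into stretches, in the manner of the Hong-Kung argument for classical memory traffic \cite{HK}. Resolve every operation into Kraus operators, measure the register and the spare ensembles at the end, and fix all outcomes. The output is then a tensor network with one tensor for each passage. Consecutive passages are joined by a register bond of dimension at most $2^m$. Consecutive passages through the same ensemble are joined by a memory bond of dimension at most $2^q$. There are at most $T-K=R$ memory bonds. The output qubit of each site is attached to the last passage through that site.

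Order the sites $p_1,\dots,p_K$ by their last passages. For a length $s$ to be chosen, let $S_i=\{p_i,\dots,p_{i+s-1}\}$. Consider the stretch from the last passage through $p_i$ to the last passage through $p_{i+s-1}$, and let $n_i$ be the number of ends of memory bonds in it. The output qubits attached to this stretch are exactly those of $S_i$. Cutting it out severs at most two register bonds and $n_i$ memory bonds. Comparing Schmidt ranks gives
\begin{equation}
\rho(S_i)\le2m+qn_i,\label{cut}
\end{equation}
where $qn_i$ is read as zero if $n_i=0$. Let $b_i$ be the number of sites of $S_i$ on the boundary of the square. Passing to the infinite lattice changes only their rows of the cut matrix, so $\rho_\infty(S_i)\le2m+q(n_i+b_i)$.

Fix an integer $k\ge1$, with $k=1$ if $q=\infty$. Let $s$ be the least integer greater than $\{[2m+2+q(k-1)]^2+4\}/8$. By Eq.~(\ref{iso}), $\rho_\infty(S_i)>2m+q(k-1)$, and hence $n_i+b_i\ge k$ for every $i$. Each passage lies in at most $s$ stretches, and each site lies in at most $s$ of the sets $S_i$. Summing over $i$ therefore gives $k(K-s+1)\le s(2R+4L)$, and so
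\begin{equation}
R\ge\frac{4kK}{[2m+2+q(k-1)]^2+12}-2L-\frac k2.\label{lower}
\end{equation}

The choice $k=1$ gives the lower bound in Eq.~(\ref{r2}). For $q=1$ and $k=2m+3$, the coefficient of $K$ is $(2m+3)/[4(m+1)^2+3]\ge1/(2m+2)$, which gives the lower bound in Eq.~(\ref{r1}). The argument uses $R$ only as a bound on the number of memory bonds. For $q=1$ it therefore also bounds the number of delay-line returns, or of fusions, needed by $m$ quantum emitters.

For general $q\le m-1$, put $\kappa=(2m-q)/q$. Up to a factor $1+O(1/m)$, the ratio of the coefficients of $K$ in Eqs.~(\ref{lower}) and (\ref{upper}) is $4k\kappa/(k+\kappa)^2$. For the best integer $k$, this ratio is $1$ when $\kappa$ is an integer and tends to $1$ when $q/m\to0$. It is always at least $12\sqrt2-16>0.97$, since $k$ can be chosen within a factor $\sqrt2$ of $\kappa$. In the limit of a large lattice followed by large $m$, the formula
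\begin{equation}
R_{\min}\simeq\frac{K}{q(2m-q)}
\end{equation}
is thus exact in the first two cases and correct to within $3\%$ in general.

The lower bound survives a constant local error rate. Suppose that, conditioned on the route taken, each stabilizer $X_p\prod_{p'\sim p}Z_{p'}$ of the output has the value $-1$ with probability at most $\epsilon\le1/2$. Suppose also that $\eta=1-8H(\epsilon)>0$, where $H$ is the binary entropy. The output is a mixture of states whose Schmidt rank across $S_i$ is at most $d=2^{2m+qn_i}$.

Let $B$ be the set of sites with a neighbor on the other side of this cut, and write $\rho=\rho(S_i)$. A set of $\rho$ basis columns of the cut matrix meets every nonzero row, and each column has at most four nonzero entries. The same holds with rows and columns exchanged, so $|B|\le8\rho$.

Undo the controlled-$Z$ gates that lie within each side of the cut, which does not change Schmidt ranks. The stabilizers of the sites in $B$ now act only on $B$, and each of their joint eigenstates has $2^\rho$ equal Schmidt coefficients. The overlap of such a state with any mixture of states of Schmidt rank at most $d$ is at most $d/2^\rho$ \cite{TH}. The joint outcome of these stabilizers therefore has entropy at least $\rho-\log_2d$. By subadditivity its entropy is at most $|B|H(\epsilon)$. Hence Eq.~(\ref{cut}) holds with $m$ and $q$ replaced by $m/\eta$ and $q/\eta$. The leading term of Eq.~(\ref{lower}) is then multiplied by no less than $\eta^2$, which exceeds $0.82$ for $\epsilon=10^{-3}$.

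Cluster states of other shapes obey similar laws, although we do not determine the constants. The edges of any planar graph on $K\ge\ell^2$ vertices can be partitioned into $O(K/\ell^2)$ regions, each having at most $\ell^2$ vertices, of which $O(\ell)$ are shared with other regions \cite{Fred}. A planar graph on $\ell^2$ vertices has pathwidth $O(\ell)$ \cite{Bod}, so the unshared vertices of a region can be ordered with all cut ranks $O(\ell)$. For large $m$, take $\ell$ to be a small multiple of $m$, and first put every shared site in the state $(\ket0+\ket1)/\sqrt2$. For each region, read its shared bits into the register and apply the signs of its edges between them. Then write the other sites by Eq.~(\ref{write}), adding the bits of shared neighbors to $h_p$, and undo the reading. This gives $R=O(K/m)$ for $q=1$. For $q=\infty$ the shared qubits can wait in one spare ensemble, be fetched and returned once per region, and finally be delivered $m$ at a time. This gives $R=O(K/m^2)$. Up to a constant factor, the square lattice is therefore the hardest planar graph.

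In the cubic lattice of dimension $D\ge2$, the same procedure works with cubes of side $\ell\sim m^{1/(D-1)}$ as regions. For the converse, take the last site of $S$ on each lattice line parallel to one axis. These sites and their successors span a triangular submatrix of the cut matrix with unit diagonal. By the Loomis-Whitney inequality \cite{LW}, some axis gives $\rho_\infty(S)\ge|S|^{(D-1)/D}$. Stretches with $s=\lceil(4m)^{D/(D-1)}\rceil$ then have $n_i+b_i\ge2m$ for $q=1$, and $n_i+b_i\ge1$ for any $q$. For large lattices and large $m$ it follows that
\begin{equation}
R_{\min}=\Theta\!\left(K/m^{1/(D-1)}\right)\quad(q=1),\qquad R_{\min}=\Theta\!\left(K/m^{D/(D-1)}\right)\quad(q=\infty).
\end{equation}

In summary, we have replaced the probabilistic two-dimensional step of Ref.~\cite{Yu} by a deterministic scheme whose number of return passages is asymptotically optimal among all schemes. That number is $K/(2m)$ when an ensemble stores one qubit and $K/m^2$ when it stores $m$ or more. Two control atoms already need only $K/3$ return passages. The exact coefficient at fixed $m$, and the last $3\%$ at intermediate $q$, remain open.

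For the circular Rydberg levels considered in Ref.~\cite{Yu}, the values $g_0=2\pi\times25$~kHz and $\delta_c=10g_0\sqrt N$ give $\tau=0.1$~ms, compared with a radiative lifetime of about $30$~ms. The gates are exact only within Eq.~(\ref{H}) and require $N$ to be known. Our count does not include flight times or the gates between control atoms, which could be made by cavity-assisted collisions \cite{ZG}. The scheme for $q>1$ also presupposes full control of the qubits stored in an ensemble. The lower bounds do not depend on any of these details.

\end{document}
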